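\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\id{\,\mathrm{d}}
\def\e{\mathrm{e}}
\def\HH{\mathbb{H}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\ti{\operatorname{ti}}

\begin{document}

\title[Error bounds for the zeros of the generalised trigonometric integral]{A short proof of the error bounds for the phase and\\ the zeros of the generalised trigonometric integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $a<1$, Nemes obtained error bounds in the right half-plane for the asymptotic expansions of the phase function of the generalised trigonometric integral $\ti(a,z,\alpha)$ and of its inverse. In particular, he showed that the asymptotic expansion of the positive zeros is enveloping. We give a short proof of these theorems at full strength. Its main tools are Schwarz's lemma and Rouch\'e's theorem. It needs no boundary values, no boundary correspondence principle, and no asymptotic information off the positive real axis. We also confirm two conjectures of Nemes on the coefficients of the expansions.
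\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

Throughout, $a<1$ and $0\le\alpha<1$ are fixed real numbers. For $z>0$, the generalised trigonometric integral is
\[
\ti(a,z,\alpha)=\int_z^{+\infty}t^{a-1}\cos(t-\pi\alpha)\id t .
\]
The choices $\alpha=0$ and $\alpha=\frac12$ give the generalised cosine and sine integrals \cite[\S8.21]{DLMF}. As in \cite{Nemes2024}, the modulus $M(a,z)>0$ and the continuous real phase $\varphi(a,z)$ are specified by
\begin{equation}\label{Mphi}
M(a,z)\e^{\im\varphi(a,z)}=\int_z^{+\infty}t^{a-1}\e^{\im t}\id t=\e^{\frac{\pi}{2}\im a}\,\Gamma\big(a,z\e^{-\frac{\pi}{2}\im}\big),\qquad
\lim_{z\to0^+}\varphi(a,z)=\tfrac{\pi}{4}(a+|a|).
\end{equation}
The function $\varphi(a,z)-\frac{\pi}{2}$ increases from the negative value $\frac{\pi}{4}(a+|a|-2)$ to $+\infty$ (see Lemma \ref{lemma2}), and we write $X(a,w)$ for its inverse. Since $\ti(a,z,\alpha)=M(a,z)\cos(\varphi(a,z)-\pi\alpha)$, the positive zeros of $\ti(a,z,\alpha)$ are the numbers
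\[
z_\kappa(a)=X(a,\pi\kappa),\qquad \kappa\in\alpha+\mathbb{Z},\quad \kappa>\tfrac14(a+|a|-2).
\]

The principal result of Nemes's paper \cite{Nemes2024} is an asymptotic expansion of $X(a,w)$ with error bounds, which comes with a companion theorem for $\varphi(a,z)$. Our purpose is to give a short and self-contained proof of both.

We begin with a general statement from which all the error bounds will follow. Let $\HH=\{z:\Re(z)>0\}$. Following Brune \cite{Brune1931}, we call a holomorphic function $F:\HH\to\HH$ \emph{positive real} if it is real on the positive axis. Sums, reciprocals and positive multiples of such functions are again positive real. For $z\in\HH$, put
\[
B(z)=\begin{cases}1&\text{if }\;|\arg z|\le\frac{\pi}{4},\\ |\csc(2\arg z)|&\text{if }\;\frac{\pi}{4}<|\arg z|<\frac{\pi}{2}.\end{cases}
\]

\begin{proposition}\label{prop1}
Let $F$ be positive real and bounded on $(0,1)$, and suppose that
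\[
F(r)\sim\sum_{n=0}^{\infty}(-1)^n\frac{m_n}{r^{2n+1}}
\]
as $r\to+\infty$ through real values. Then, for every integer $N\ge0$, we have $m_N>0$ and
\begin{equation}\label{Fexp}
F(z)=\sum_{n=0}^{N-1}(-1)^n\frac{m_n}{z^{2n+1}}+(-1)^N\frac{m_N}{z^{2N+1}}\,\theta_N(z),
\end{equation}
where $|\theta_N(z)|\le B(z)$ for $z\in\HH$, and $0<\theta_N(z)<1$ for $z>0$.
\end{proposition}

We shall show that $z+\frac{\pi}{2}-\varphi(a,z)$ and $X(a,w)-w$ satisfy these hypotheses. This leads to the next two results, which are Theorems 1.3 and 1.4 of \cite{Nemes2024}.

\begin{theorem}[Nemes]\label{thm1}
The function $\varphi(a,z)$ has a holomorphic continuation to $\HH$. There are monic polynomials $t_n$ of degree $2n+1$ with integer coefficients such that, for every integer $N\ge0$ and every $z\in\HH$, we have $t_N(1-a)>0$ and
\begin{gather*}
\varphi(a,z)=z+\frac{\pi}{2}-\sum_{n=0}^{N-1}(-1)^n\frac{t_n(1-a)}{2n+1}\frac{1}{z^{2n+1}}+R_N^{(\varphi)}(a,z),\\
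\big|R_N^{(\varphi)}(a,z)\big|\le\frac{t_N(1-a)}{2N+1}\frac{B(z)}{|z|^{2N+1}}.
\end{gather*}
For $z>0$, the remainder lies strictly between zero and the first omitted term.
\end{theorem}

\begin{theorem}[Nemes]\label{thm2}
The function $X(a,w)$ has a holomorphic continuation to $\HH$. There are monic polynomials $c_n$ of degree $2n+1$ with rational coefficients such that, for every integer $N\ge0$ and every $w\in\HH$, we have $c_N(1-a)>0$ and
\begin{gather*}
X(a,w)=w+\sum_{n=0}^{N-1}(-1)^n\frac{c_n(1-a)}{2n+1}\frac{1}{w^{2n+1}}+R_N^{(X)}(a,w),\\
\big|R_N^{(X)}(a,w)\big|\le\frac{c_N(1-a)}{2N+1}\frac{B(w)}{|w|^{2N+1}}.
\end{gather*}
For $w>0$, the remainder lies strictly between zero and the first omitted term.
\end{theorem}

Asymptotic coefficients are unique, so $t_n$ and $c_n$ are the polynomials of \cite{Nemes2024}. At $w=\pi\kappa>0$, Theorem \ref{thm2} says that the partial sums lie alternately below and above the zero $z_\kappa(a)$.

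Among related results, we mention MacLeod's expansions of the zeros for $a=0$ \cite{MacLeod2002}, the two-sided bounds of Lobo-Segura and Villalobos-Arias \cite{LSVA2016}, and Dunster's uniform expansions for large positive $a$ \cite{Dunster2025}. The only earlier proof of Theorems \ref{thm1} and \ref{thm2} that we know is the one in \cite{Nemes2024}, which adapts Nemes's treatment of cylinder and Airy functions \cite{Nemes2021}. There the phase function is continued to the imaginary axis and evaluated on it by connection formulae. The image of the axis is shown to be a simple curve, and the phase is continued across the axis using information on the zeros of a confluent hypergeometric function. It is then inverted by a general form of the boundary correspondence principle. Finally, asymptotic expansions in complex sectors and their reversion are used to write the remainders as Cauchy integrals. The proof below needs none of these steps.

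Section \ref{sec2} derives Proposition \ref{prop1} from Schwarz's lemma. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} records the origins of the ideas and the scope of the method. Appendix \ref{coefficients}, which is not needed for the theorems, settles two conjectures from \cite{Nemes2024}.

\section{Proof of Proposition \ref{prop1}}\label{sec2}

We need two classical inequalities. The first is due to Brune \cite{Brune1931}, and the second is a case of Julia's lemma (see \cite{Boas2010}). A single computation gives both.

\begin{lemma}\label{lemma1}
Let $F$ be positive real and let $z\in\HH$.
\begin{enumerate}[(i)]
\item We have $|\arg F(z)|\le|\arg z|$.
\item If $rF(r)$ has a finite limit $m$ as $r\to+\infty$, then $m\Re(1/F(z))\ge\Re(z)$. In particular, $m>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r>0$, the map $z\mapsto(z-r)/(z+r)$ takes $\HH$ onto the unit disc and $r$ to $0$. As $F(r)>0$, Schwarz's lemma gives
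\[
\left|\frac{F(z)-F(r)}{F(z)+F(r)}\right|\le\left|\frac{z-r}{z+r}\right|.
\]
The square of the right-hand side is $(1-q)/(1+q)$ with $q=2r\Re(z)/(|z|^2+r^2)$, and similarly on the left. Hence
\[
\frac{2F(r)\Re F(z)}{|F(z)|^2+F(r)^2}\ge\frac{2r\Re(z)}{|z|^2+r^2}.
\]
The left-hand side is at most $\Re F(z)/|F(z)|=\cos(\arg F(z))$, and for $r=|z|$ the right-hand side equals $\cos(\arg z)$. This proves (i). To obtain (ii), multiply by $r/2$ and let $r\to+\infty$, noting that $F(r)\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Consider the scaled remainders
\[
F_N(z)=(-1)^Nz^{2N}\bigg(F(z)-\sum_{n=0}^{N-1}(-1)^n\frac{m_n}{z^{2n+1}}\bigg).
\]
Each $F_N$ is bounded on $(0,1)$ and satisfies $rF_N(r)\to m_N$ as $r\to+\infty$. We show by induction that $F_N$ is positive real. This holds for $F_0=F$. If it holds for $F_N$, then Lemma \ref{lemma1}(ii) shows that $m_N>0$ and that
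\[
K_N(z)=\frac{m_N}{F_N(z)}-z
\]
has non-negative real part in $\HH$. Since $F_N$ is bounded on $(0,1)$, we have $K_N(r)>0$ for small $r>0$. By the minimum principle, $\Re K_N>0$ throughout $\HH$, so $K_N$ is positive real. Therefore so is
\[
F_{N+1}(z)=z\big(m_N-zF_N(z)\big)=\frac{m_N}{1/z+1/K_N(z)},
\]
and the induction is complete.

The factor $\theta_N$ in \eqref{Fexp} is
\[
\theta_N(z)=\frac{zF_N(z)}{m_N}=\frac{1}{1+K_N(z)/z},
\]
which belongs to $(0,1)$ when $z>0$. For general $z\in\HH$, Lemma \ref{lemma1}(i) places $K_N(z)/z$ in the sector $\{u:|\arg u|\le2|\arg z|\}$. The distance from $-1$ to this sector is $1/B(z)$, whence $|\theta_N(z)|\le B(z)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

From now on we write $x=1-a>0$. The functions
\[
P_\pm(z)=\frac{1}{\Gamma(x)}\int_0^{+\infty}\frac{s^{x-1}\e^{-s}}{1\mp\im s/z}\id s
\]
are holomorphic in $\HH$, because $|1\mp\im s/z|\ge\Re(z)/|z|$. The standard formula \cite[Eq.~(8.6.4)]{DLMF}
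\[
\Gamma(a,\zeta)=\frac{\zeta^{a-1}\e^{-\zeta}}{\Gamma(1-a)}\int_0^{+\infty}\frac{s^{-a}\e^{-s}}{1+s/\zeta}\id s,\qquad |\arg\zeta|<\pi,
\]
turns \eqref{Mphi} into
\begin{equation}\label{MP}
M(a,z)\e^{\im\varphi(a,z)}=\im z^{a-1}\e^{\im z}P_-(z),\qquad z>0.
\end{equation}

\begin{lemma}\label{lemma2}
There is a positive real function $h$ such that, for $z>0$,
\begin{equation}\label{phih}
\varphi(a,z)=z+\frac{\pi}{2}-h(z),\qquad 0<h(z)<\frac{\pi}{2}.
\end{equation}
Moreover, $\varphi(a,z)$ is strictly increasing for $z>0$.
\end{lemma}

\begin{proof}
If $z\in\HH$ and $s>0$, then $\Im(\im s/z)>0$. Thus the integrand of $P_+$ lies in the upper half-plane and that of $P_-$ in the lower, so that $\Im P_+(z)>0>\Im P_-(z)$. With principal logarithms, the function
\[
h(z)=\frac{\log P_+(z)-\log P_-(z)}{2\im}
\]
is therefore holomorphic in $\HH$, and
\[
\Re h(z)=\tfrac12\big(\arg P_+(z)-\arg P_-(z)\big)>0.
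\]
For $z>0$, the numbers $P_\pm(z)$ are complex conjugates with positive real part, so $h(z)=\pm\arg P_\pm(z)\in(0,\frac{\pi}{2})$. In particular, $h$ is positive real.

By \eqref{MP} and continuity, $\varphi(a,z)-z-\frac{\pi}{2}+h(z)$ is a constant belonging to $2\pi\mathbb{Z}$. The limit in \eqref{Mphi} lies in $[0,\frac{\pi}{2})$, so letting $z\to0^+$ shows that this constant has modulus at most $\frac{\pi}{2}$. It is therefore zero. Finally, the integral in \eqref{Mphi} has derivative $-z^{a-1}\e^{\im z}$. Dividing this by \eqref{MP} and taking imaginary parts gives $\d\varphi(a,z)/\d z=\Re(1/P_-(z))>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The first formula in \eqref{phih} continues $\varphi(a,z)$ to $\HH$. With $(x)_k=\Gamma(x+k)/\Gamma(x)$, define formal power series by
\[
S(u)=\sum_{k=0}^\infty(x)_ku^k,\qquad \log S(u)=\sum_{k=1}^\infty\frac{\ell_k(x)}{k}u^k .
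\]
For $z>0$ we have $|1-\im s/z|\ge1$, so the finite geometric series gives $P_+(z)\sim S(\im/z)$ as $z\to+\infty$. Since $h=\Im\log P_+$ on the positive axis, it follows that
\begin{equation}\label{hasymp}
h(z)\sim\sum_{n=0}^\infty(-1)^n\frac{t_n(x)}{2n+1}\frac{1}{z^{2n+1}}\quad(z\to+\infty),\qquad\text{where } t_n=\ell_{2n+1}.
\end{equation}
Proposition \ref{prop1} with $F=h$ now yields $t_N(x)>0$ and both assertions about the remainder.

Comparing coefficients in $S'=S\cdot(\log S)'$, we find
\[
\ell_k(x)=k\,(x)_k-\sum_{j=1}^{k-1}(x)_j\,\ell_{k-j}(x).
\]
By induction, $\ell_k$ is a polynomial with integer coefficients and leading term $(k-(k-1))x^k=x^k$. Hence $t_n$ has the stated form, and $t_0(x)=x$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

By \eqref{phih}, the equation $\varphi(a,w+\zeta)-\frac{\pi}{2}=w$ can be written as
\begin{equation}\label{fixed}
\zeta=h(w+\zeta).
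\end{equation}
We continue $X(a,w)$ by solving this equation for $\zeta$.

\begin{lemma}\label{lemma3}
For each $w\in\HH$, equation \eqref{fixed} has exactly one solution $\zeta=Y(w)$ in $\HH$. The function $Y$ is positive real, and $Y(w)=X(a,w)-w\in(0,\frac{\pi}{2})$ for $w>0$.
\end{lemma}

\begin{proof}
Fix $w\in\HH$, put $\rho=x/\Re(w)$, and consider the disc
\[
D=\{\zeta:|\zeta-\rho|<\rho\}=\{\zeta\ne0:\Re(1/\zeta)>1/(2\rho)\}\subset\HH.
\]
The function $\zeta\mapsto h(w+\zeta)$ is holomorphic for $\Re(\zeta)>-\Re(w)$, and hence near $\overline{D}$. By \eqref{hasymp}, $rh(r)\to x$ as $r\to+\infty$. Thus, whenever $\Re(\zeta)\ge0$, Lemma \ref{lemma1}(ii) gives $\Re(1/h(w+\zeta))\ge1/\rho$, and so $h(w+\zeta)\in D$. Consequently, every solution of \eqref{fixed} in $\HH$ lies in $D$, and
\[
|h(w+\zeta)-\rho|<\rho=|\zeta-\rho|\qquad\text{for }\zeta\in\partial D.
\]
By Rouch\'e's theorem, $\zeta-h(w+\zeta)$ has as many zeros in $D$ as $\zeta-\rho$, counted with multiplicity. So it has exactly one zero $Y(w)$, and this zero is simple. The implicit function theorem provides a holomorphic solution with values in $\HH$ near each $w$, and by uniqueness this solution is $Y$. Hence $Y:\HH\to\HH$ is holomorphic.

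For $w>0$, \eqref{phih} gives $X(a,w)-w=h(X(a,w))\in(0,\frac{\pi}{2})$. This number solves \eqref{fixed}, and therefore equals $Y(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The required continuation is $w+Y(w)$. To expand it, let $w\to+\infty$ through real values and put
\[
v=-w^{-2},\qquad y=wY(w),\qquad \tau_k=\frac{t_k(x)}{2k+1}.
\]
Then $w+Y(w)=w(1-vy)>w$. From \eqref{fixed} and \eqref{hasymp} we obtain $y=\mathcal{O}(1)$ and, for every $N\ge0$,
\[
y=\sum_{k=0}^{N}\frac{\tau_kv^k}{(1-vy)^{2k+1}}+\mathcal{O}\big(|v|^{N+1}\big).
\]
On the right, $y$ occurs only through the product $vy$. Hence, if $y$ agrees with a polynomial in $v$ up to $\mathcal{O}(|v|^N)$, as it does for $N=0$, then it also agrees with one up to $\mathcal{O}(|v|^{N+1})$. Thus $y$ has an asymptotic expansion $\sum_{n\ge0}y_nv^n$, and the binomial series gives
\begin{equation}\label{yrec}
y_n=\tau_n+\sum_{k=0}^{n-1}\sum_{j=1}^{n-k}\binom{2k+j}{j}\tau_k\sum_{\substack{n_1,\ldots,n_j\ge0\\ n_1+\cdots+n_j=n-k-j}}y_{n_1}\cdots y_{n_j}.
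\end{equation}
In other words, $Y(w)\sim\sum_{n\ge0}(-1)^ny_nw^{-2n-1}$. Set $c_n(x)=(2n+1)y_n$. By Lemma \ref{lemma3}, Proposition \ref{prop1} applies to $F=Y$, and it yields $c_N(x)>0$ and both assertions about the remainder.

Finally, induction in \eqref{yrec} shows that $y_n$ is a polynomial in $x$ with rational coefficients and the same leading term as $\tau_n$. Indeed, each term after the first has degree $(2k+1)+2(n-k-j)+j=2n+1-j\le2n$. Hence $c_n$ is monic of degree $2n+1$.
\end{proof}

\section{Discussion}\label{sec5}

The integral for $\Gamma(a,\zeta)$ and the continuation of the phase as the logarithm of a quotient both appear in \cite{Nemes2024}, where the integral shows that the quotient does not vanish. The additional observation made here is that the same integral fixes the sign of $\Re h$ at every point of $\HH$. Once this sign is known in the interior, the boundary plays no further role.

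The general tools have well-known antecedents. Proposition \ref{prop1} is classical in substance, since it can also be deduced from the Hamburger--Nevanlinna theorem on the moment problem \cite[Theorem 3.2.1]{Akhiezer1965}. The passage from $F_N$ to $K_N$ is one step of the Schur--Nevanlinna algorithm \cite[Lemma 3.3.6]{Akhiezer1965}. Inverting a map such as $z-h(z)$ by means of a fixed point is a familiar device in free probability. Lemma \ref{lemma3} is an elementary instance of the global inversion theorem of Belinschi and Bercovici \cite{Belinschi2006,BB2005}, with Rouch\'e's theorem in place of the Denjoy--Wolff theory. None of these results was assumed above.

The longer method of \cite{Nemes2024} has by-products which are not part of Theorems \ref{thm1} and \ref{thm2} and which we have not rederived. These include the univalence of the phase in all of $\HH$ and formulae for the remainders as integrals of boundary values. The bounds for the auxiliary and modulus functions in \cite[\S2]{Nemes2024} already have short direct proofs, and we have not used them.

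We end by noting that the sign argument of Lemma \ref{lemma2} also applies to Bessel functions. In Hankel's integrals \cite[\S6.12]{Watson1944}, the role of $P_\pm(z)$ is played by
\[
\frac{1}{\Gamma(\nu+\frac12)}\int_0^{+\infty}s^{\nu-\frac12}\e^{-s}\Big(1\mp\frac{\im s}{2z}\Big)^{\nu-\frac12}\id s .
\]
For $-\frac12<\nu<\frac12$ the exponent lies in $(-1,0)$, so these functions again map $\HH$ into the upper and lower half-planes, respectively. This opens the same route to the error bounds for McMahon's expansion proved in \cite{Nemes2021}, although we do not pursue it here.

\appendix

\section{Positivity of the coefficients}\label{coefficients}

Nemes conjectured in \cite[Appendix A]{Nemes2024} that the polynomials $t_n$ and $c_n$ have positive coefficients. Both conjectures follow quickly from the formulae above.

\begin{proposition}
The polynomials $t_n(x)$ and $c_n(x)$ have no constant term, and their coefficients of $x,x^2,\ldots,x^{2n+1}$ are all positive.
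\end{proposition}

\begin{proof}
Put $L=uS'/S=\sum_{k\ge1}\ell_ku^k$. The relation $(x)_{k+1}=(x+k)(x)_k$ means that $S=1+xuS+u^2S'$, that is, $1/S=1-xu-uL$. Applying $-u\,\d/\d u$ to both sides, we obtain
\[
L\,(1-xu-uL)=xu+uL+u^2L'.
\]
Therefore
\begin{equation}\label{lrec}
\ell_1=x,\qquad \ell_{k+1}=(x+k+1)\ell_k+\sum_{j=1}^{k-1}\ell_j\ell_{k-j}\quad(k\ge1).
\end{equation}
By induction, $\ell_k$ is a linear combination of $x,\ldots,x^k$ with positive coefficients. This proves the claim for $t_n=\ell_{2n+1}$. Induction in \eqref{yrec} then shows that $c_n-t_n$ has non-negative coefficients and no constant term.
\end{proof}

After a shift and a rescaling, \eqref{lrec} is the ``recipro-factorial'' recurrence of Martin and Kearney \cite{MK2010}, who also relate it to a Riccati equation. Together with \eqref{yrec}, it gives
\begin{align*}
t_1(x)&=x^3+6x^2+6x, & t_2(x)&=x^5+20x^4+110x^3+210x^2+120x,\\
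c_1(x)&=x^3+9x^2+6x, & c_2(x)&=x^5+\tfrac{80}{3}x^4+160x^3+250x^2+120x,
\end{align*}
in agreement with Tables 1 and 2 of \cite{Nemes2024}.

\end{document}
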